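\documentclass{article}
\usepackage{amsmath, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the Yang--Lu bound on\\ the Randi\'c index and the diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(G)$ and $D(G)$ denote the Randi\'c index and the diameter of a
connected graph $G$ with three or more vertices. Yang and Lu showed that
$R(G)-\frac12 D(G)\geq \sqrt2-1$ and that only paths attain this bound,
thereby confirming a conjecture of Aouchiche, Hansen and Zheng. We give a
short, self-contained proof of their theorem, including the case of
equality. The weight of each edge is shared between its endpoints, and the
shares in each distance layer are estimated by the inequality of arithmetic
and geometric means.
\end{abstract}

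\section{Introduction}

Randi\'c \cite{Randic} introduced the quantity
$$R(G)=\sum_{uv\in E(G)}\frac{1}{\sqrt{d_ud_v}}$$
in 1975 as a numerical description of how branched a molecule is. Here $G$
is a finite simple graph and $d_v$ is the degree of the vertex $v$. The
quantity is now called the {\it Randi\'c index} of $G$.

A basic extremal result, due to Bollob\'as and Erd\H{o}s \cite{BE}, says
that $R(G)\geq\sqrt{n-1}$ for a connected graph of order $n$. One may ask
for lower bounds in terms of other parameters, such as the diameter $D(G)$.
In this direction Aouchiche, Hansen and Zheng \cite{AHZ} proposed that the
path $P_n$ is extremal in two senses.

\begin{conjecture}\label{cj}
Every connected graph $G$ with $n\geq3$ vertices has
$$R(G)-D(G)\geq\sqrt2-\frac{n+1}{2}
\qquad\mbox{and}\qquad
\frac{R(G)}{D(G)}\geq\frac{n-3+2\sqrt2}{2n-2},$$
and each bound is attained only by $P_n$.
\end{conjecture}

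Li and Shi \cite{LS} obtained both inequalities under assumptions on the
minimum degree, and Liu, Liang, Cheng and Liu \cite{LLCL} obtained the first
one in general. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski \cite{DLS} proved
the bound $R(G)\geq\frac12D(G)$, working with an auxiliary index in which
$\sqrt{d_ud_v}$ is replaced by $\max\{d_u,d_v\}$. Yang and Lu \cite{YL} found
the best additive constant, and this resolved the whole conjecture.
Refinements for cacti were later given by Doig \cite{Doig}.

\begin{theorem}[Yang and Lu \cite{YL}]\label{main}
Every connected graph $G$ with $n\geq 3$ vertices satisfies
$$R(G)-\frac12D(G)\geq\sqrt2-1,$$
and the two sides are equal exactly when $G\cong P_n$.
\end{theorem}

\begin{corollary}[\cite{YL}]
Conjecture \ref{cj} is true.
\end{corollary}
\noindent{\bf Proof:} Theorem \ref{main} gives
$$R(G)-D(G)\geq \sqrt2-1-\frac{D(G)}2
\qquad\mbox{and}\qquad
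\frac{R(G)}{D(G)}\geq\frac12+\frac{\sqrt2-1}{D(G)},$$
with equality just for $P_n$. Both right sides decrease with $D(G)$, and at
the largest possible value $D(G)=n-1=D(P_n)$ they are the conjectured bounds.
\hfill$\square$

\medskip

The proof in \cite{YL}, the only one of the full theorem that we know of,
determines the structure of a minimal counterexample. It uses criteria for
deleting vertices, deleting edges and subdividing edges to reduce the graph
to a single block, and then shows that the maximum degree of that block is
exponential in its length.

The purpose of this note is a proof that needs none of this structure. We
prove directly that, up to a small correction for leaves, the distance layers
around any vertex contribute at least $\frac12$ each to $R(G)$ on average
(Lemma \ref{layers}). The only reduction we use is the removal of a leaf.

Several ingredients have precedents. Lemma \ref{leaf} is due to Bollob\'as
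and Erd\H{o}s \cite[Lemma 1]{BE}. Redistributing edge weights to the vertices
is a familiar device; see \cite{CGHP}, \cite{OS} and \cite[Lemma 1]{YL}.
Bounding a degree by the sizes of three consecutive distance layers is
classical \cite{EPPT}, and distance layers also appear in the last part of
\cite{YL}. What we add is the unequal sharing rule of Lemma \ref{share} and
the summation over layers in Lemma \ref{layers}.

Section 2 contains the three lemmas, with full proofs, and Section 3 derives
Theorem \ref{main} from them.

\section{Lemmas on vertex shares and leaf deletion}

In this section $G$ is a connected graph with at least three vertices. We
write $\Gamma(v)$ for the neighborhood of $v$, and call a vertex of degree
$1$ a {\it leaf}. The {\it share} of a vertex $v$ is the average
$$r(v)=\frac1{d_v}\sum_{u\in\Gamma(v)}\frac{1}{1+\sqrt{d_u/d_v}}.$$

\begin{lemma}\label{share}
We have $R(G)=\sum_{v\in V(G)}r(v)$. Moreover, if $y>0$ and all neighbors of
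$v$ have degree at most $2y^2$, then
$$r(v)\geq\begin{cases}
\dfrac1{1+y} & \mbox{if } d_v\geq2,\\[3mm]
\dfrac1{1+y}-\dfrac{\sqrt2-1}{4} & \mbox{if } d_v=1.
\end{cases}$$
\end{lemma}
\noindent{\bf Proof:} An edge $uv$ gives one term to $r(u)$ and one to
$r(v)$. Their sum is
$$\frac{1}{\sqrt{d_u}\,(\sqrt{d_u}+\sqrt{d_v})}
+\frac{1}{\sqrt{d_v}\,(\sqrt{d_u}+\sqrt{d_v})}=\frac1{\sqrt{d_ud_v}},$$
which proves the identity. If $d_v\geq2$, then $\sqrt{d_u/d_v}\leq y$ for
every $u\in\Gamma(v)$, so $r(v)\geq 1/(1+y)$. If $d_v=1$, then
$r(v)\geq1/(1+\sqrt2\,y)$, and
$$\frac1{1+y}-\frac1{1+\sqrt2\,y}
=\frac{(\sqrt2-1)y}{(1+y)(1+\sqrt2\,y)}
\leq\frac{(\sqrt2-1)y}{(1+y)^2}\leq\frac{\sqrt2-1}{4}.$$
\hfill$\square$

\medskip

For $x\geq1$ put
$$g(x)=\sqrt x-1-\frac54\left(\sqrt{\frac{x+1}2}-1\right).$$
This function is increasing, because $\frac5{8\sqrt2}<\frac12$ and hence
$$g'(x)=\frac1{2\sqrt x}-\frac{5}{8\sqrt2\,\sqrt{x+1}}>0.$$
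We shall need the two values
\begin{equation}\label{values}
g(1)=0\qquad\mbox{and}\qquad
g(2)=\sqrt2+\frac14-\frac54\sqrt{\frac32}=0.133\ldots.
\end{equation}

\begin{lemma}\label{layers}
Let $z$ be a vertex of $G$, and let $k$ be the largest distance from $z$ to
another vertex. For $0\leq i\leq k$, let $A_i$ be the set of vertices at
distance $i$ from $z$, and let $n_i=|A_i|$. If $G$ has $\ell$ leaves, then
$$R(G)\geq\frac{k+1}2+\sum_{i=0}^k g(n_i)-\frac{\sqrt2-1}{4}\,\ell.$$
\end{lemma}
\noindent{\bf Proof:} All indices below lie in $\{0,\dots,k\}$. Define
$$t_j=\sqrt{\frac{n_j+1}2}-1
\qquad\mbox{and}\qquad
y_i=1+\sum_{j\colon|j-i|\leq2}t_j.$$
Since $n_j\geq1$, we have $t_j\geq0$. Also $n_j-1=2(2t_j+t_j^2)$.

Let $u$ be a neighbor of a vertex in $A_i$. The $d_u+1$ vertices of
$\Gamma(u)\cup\{u\}$ lie in at most three layers $A_j$, and each of these
has $|j-i|\leq2$. Hence $d_u+1\leq3+\sum_{|j-i|\leq2}(n_j-1)$, and so
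$$d_u\leq2\Bigl(1+\sum_{|j-i|\leq2}(2t_j+t_j^2)\Bigr)\leq2y_i^2.$$
Thus Lemma \ref{share} applies with $y=y_i$ to every vertex of $A_i$, and it
gives
\begin{equation}\label{sum}
R(G)\geq\sum_{i=0}^k\frac{n_i}{1+y_i}-\frac{\sqrt2-1}4\,\ell.
\end{equation}

By the inequality of arithmetic and geometric means,
$$\frac{n_i}{1+y_i}\geq\sqrt{n_i}-\frac{1+y_i}4.$$
Each $t_j$ occurs in at most five of the $y_i$, so
$\sum_i(1+y_i)\leq2(k+1)+5\sum_i t_i$. Therefore
$$\sum_{i=0}^k\frac{n_i}{1+y_i}
\geq\sum_{i=0}^k\Bigl(\sqrt{n_i}-\frac12-\frac54t_i\Bigr)
=\frac{k+1}2+\sum_{i=0}^k g(n_i).$$
Together with (\ref{sum}), this proves the lemma.
\hfill$\square$

\begin{lemma}[Bollob\'as and Erd\H{o}s \cite{BE}]\label{leaf}
If $v$ is a leaf of $G$, then $R(G)>R(G-v)$.
\end{lemma}
\noindent{\bf Proof:} Let $u$ be the neighbor of $v$, and put $d=d_u$. Since
$G$ is connected and has at least three vertices, $d\geq2$. Deleting $v$
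affects only the edges at $u$, so
\begin{align*}
R(G)-R(G-v)
&=\frac1{\sqrt d}-\Bigl(\frac1{\sqrt{d-1}}-\frac1{\sqrt d}\Bigr)
  \sum_{x\in\Gamma(u)\setminus\{v\}}\frac1{\sqrt{d_x}}\\
&\geq\frac1{\sqrt d}-\Bigl(\frac1{\sqrt{d-1}}-\frac1{\sqrt d}\Bigr)(d-1)\\
&=\sqrt d-\sqrt{d-1}>0.
\end{align*}
\hfill$\square$

\section{Proof of the main theorem}

\noindent{\bf Proof of Theorem \ref{main}:} Write $f(G)=R(G)-\frac12D(G)$.
For $n\geq3$ we have $R(P_n)=\sqrt2+\frac{n-3}2$ and $D(P_n)=n-1$, so
$f(P_n)=\sqrt2-1$. We now let $G$ be a connected graph on $n\geq3$ vertices
that is not a path, assume that the theorem holds for graphs of smaller order,
and show that $f(G)>\sqrt2-1$. Fix two vertices $z$ and $w$ at distance
$D(G)$.

\medskip
\noindent{\bf Case I:} $G$ has at least three leaves. Then $n\geq4$, and
there is a leaf $v\notin\{z,w\}$. A leaf is not an interior vertex of any
path, so deleting $v$ changes no distance between the other vertices. In
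particular, $G-v$ is connected and $D(G-v)=D(G)$. Lemma \ref{leaf} and the
induction hypothesis give
$$f(G)>f(G-v)\geq\sqrt2-1.$$

\noindent{\bf Case II:} $G$ has at most two leaves. Apply Lemma \ref{layers}
to the vertex $z$, with $k=D(G)$ and $\ell\leq2$. If every layer were a single
vertex, then $G$ would be a path, so $n_i\geq2$ for some $i$. As $g$ is
increasing and $g(1)=0$, it follows that $\sum_i g(n_i)\geq g(2)$. By
(\ref{values}),
$$f(G)\geq\frac12+g(2)-\frac{\sqrt2-1}2>0.5+0.13-0.21=0.42>\sqrt2-1.$$
This completes the induction.
\hfill$\square$

\end{document}
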